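\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\um}{\underline{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\uk}{\underline{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gd}{G_{\mathrm{diag}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Schwinger functions of a 4D noncommutative QFT\\[1mm]
as Riemann sums}

\vskip 8mm
\textbf{Abstract}\vskip 3mm
\begin{minipage}{13cm}
Grosse and Wulkenhaar expressed the Schwinger functions of
$\phi^4_4$-theory on Moyal space, in the limit $\theta\to\infty$, as
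Euclidean invariant momentum integrals of diagonal matrix correlation
functions. We give a short proof of their formula. At fixed difference
of its two indices, a matrix basis function tends, up to a factor
$\pm2$, to a Fourier coefficient of a plane wave. The index sum
therefore splits into a Fourier series and a Riemann sum, which give
the angular and the radial part of the momentum integral. No summation
formula for Laguerre polynomials is needed. The Laplace-Fourier
representation assumed in the original proof is weakened to a
polynomial bound, and the limit is justified by dominated convergence.
\end{minipage}
\end{center}

\noindent
{\bf MSC2020:} 81T08, 81T75, 33C45
\\[1ex]
{\bf Keywords:} noncommutative quantum field theory, matrix models,
Schwinger functions, Euclidean invariance

\section{Summary of previous work}

The self-dual $\phi^4$-model on four-dimensional Moyal space
\cite{GW04} becomes a matrix model when the field is expanded in the
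functions
$f_{\um\un}(x)=f_{m_1n_1}(x^0{+}\ii x^1)f_{m_2n_2}(x^2{+}\ii x^3)$,
where $\um,\un\in\mathbb{N}^2$ and
\begin{align}
f_{mn}(y)=2(-1)^m\sqrt{\frac{m!}{n!}}\;\alpha^{n-m}
L^{n-m}_m(|\alpha|^2)\,e^{-|\alpha|^2/2}\;,\qquad
\alpha:=\sqrt{\frac{h}{2}}\;y\in\mathbb{C}\;.
\label{fmn}
\end{align}
The parameter $h:=4/\theta=1/\sqrt{V}$ encodes both the
noncommutativity $\theta$ and the volume $V$. For a vector with
non-negative entries, $|\cdot|$ denotes the sum of these entries.

The correlation functions of the matrix model are sorted by the
lengths $\bj=(j_1\leq\dots\leq j_B)$ of their $B$ boundary components.
Such a function $G^V_{\bm}$ carries $N=j_1+\dots+j_B$ indices
$\bm=(\um_{\beta,i})\in(\mathbb{N}^2)^N$, with $1\leq\beta\leq B$,
$1\leq i\leq j_\beta$ and $\um_{\beta,j_\beta+1}:=\um_{\beta,1}$. It
is an expansion coefficient of the free energy density
\cite{GW12,GW13},
\begin{align}
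\mathcal{F}[J]=\frac{1}{64\pi^2}\sum_{\bj}
\frac{\mu^{-3N}}{s_{\bj}\,(V\mu^4)^B}\sum_{\bm}G^V_{\bm}
\prod_{\beta=1}^B\frac{1}{j_\beta}\prod_{i=1}^{j_\beta}
J_{\um_{\beta,i}\um_{\beta,i+1}}\;.
\label{F}
\end{align}
Here $\mu$ is the renormalised mass, and $s_{\bj}=\prod_l n_l!$ if
$n_l$ of the $j_\beta$ equal $l$. In the scaling limit $V\to\infty$
with $h|\um_{\beta,i}|\to\mu^2(1+\mathcal{Y})a_{\beta,i}$, where
$1+\mathcal{Y}>0$ is a wavefunction renormalisation, the coefficients
turn into the functions $G(a_{1,1},\dots|\dots|\dots,a_{B,j_B})$
studied in \cite{GW12}. We abbreviate
\[
\Gd(a_1,\dots,a_B):=
G(\underbrace{a_1,\dots,a_1}_{j_1}|\dots|
\underbrace{a_B,\dots,a_B}_{j_B})\;.
\]

Label a list $x=(x_1,\dots,x_N)$ of points of $\mathbb{R}^4$
lexicographically by the pairs $(\beta,i)$, and put
$\xi_\beta(x):=\sum_{i=1}^{j_\beta}(-1)^{i-1}x_{\beta,i}$ and
$x_\sigma:=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. The main result of
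Grosse and Wulkenhaar in \cite[Prop.~2]{GW13} is the following formula
for the connected Schwinger functions:\footnote{The factor
$1/s_{\bj}$ occurs in the expansion of $\mathcal{F}$ in \cite{GW13}
but is not displayed in the final formula there. We keep it. The
limit will be proved for each $\bj$ and $\sigma$ separately, so these
weights play no part in the argument.}
\begin{align}
S_c(\mu x_1,\dots,\mu x_N)
&=\frac{1}{64\pi^2}
\sum_{\substack{j_1+\dots+j_B=N\\ j_\beta\text{ even}}}
\frac{1}{s_{\bj}}\sum_{\sigma\in\mathcal{S}_N}
\bigg(\prod_{\beta=1}^B\frac{4^{j_\beta}}{j_\beta}
\int_{\mathbb{R}^4}\frac{d^4p_\beta}{4\pi^2\mu^4}\,
e^{\ii\langle p_\beta,\xi_\beta(x_\sigma)\rangle}\bigg)
\nonumber\\*
&\qquad\times
\Gd\Big(\frac{\|p_1\|^2}{2\mu^2(1+\mathcal{Y})},\dots,
\frac{\|p_B\|^2}{2\mu^2(1+\mathcal{Y})}\Big)\;.
\label{main}
\end{align}
Their derivation assumes that $G^V_{\bm}$ is a Laplace-Fourier
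transform. It then sums a cyclic product of arbitrarily many Laguerre
polynomials in closed form, lets $V\to\infty$ under the integral, and
undoes the transform. The review \cite{GW14} and the two-dimensional
version \cite[\S 6]{GSW} take the same route; see also
\cite[\S 2.5]{Hock}.

We take the limit first and sum afterwards. Only the behaviour of a
\emph{single} $f_{mn}$ is then required, and this is classical. Its
limit is the Mehler-Heine formula for Laguerre polynomials
\cite[\S 8.1]{Szego}, an instance of Heisenberg's correspondence
between matrix elements and Fourier coefficients. Its sign and its
boundedness reflect that $\frac12f_{mn}$ is a matrix element of a
displaced parity operator \cite{CG,Grossmann,Royer}. What we use of
these facts is proved in the Appendix.

The closest precedent is due to Langmann, Szabo and Zarembo
\cite{LSZ1}. For a complex field in a magnetic background they sum
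over one index by a generating function, pass to a Bessel limit, and
read the other index as a squared momentum. This gives a Euclidean
invariant two-point function; for the four-point function see
\cite[\S 5.3]{LSZ2}. By keeping the index differences fixed we avoid
the preliminary summation and treat all $N$ and $B$ at once.

\section{Schwinger functions}

\begin{Definition}[\cite{GW13}]
The connected Schwinger functions are
\begin{align}
\mu^NS_c(\mu x_1,\dots,\mu x_N):=\lim_{V\to\infty}
\prod_{l=1}^N\Big(\sum_{\um,\un\in\mathbb{N}^2}f_{\um\un}(x_l)\,
\mu^4\frac{\partial}{\partial J_{\um\un}}\Big)
\mathcal{F}[J]\Big|_{J=0}\;.
\label{def}
\end{align}
\end{Definition}
From now on we choose units with $\mu=1$ and take $0<h\leq1$. Two
properties of the coefficients in (\ref{F}) will be used:
\begin{enumerate}
\item[(G1)] \emph{The scaling limit exists on the diagonal.} For
almost all $a\in\mathbb{R}_+^B$ one has $G^V_{\bm}\to\Gd(a)$ whenever
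$h\to0$ and $h|\um_{\beta,i}|\to(1+\mathcal{Y})a_\beta$ for all
$\beta,i$.
\item[(G2)] \emph{The growth is polynomial.} One has
$|G^V_{\bm}|\leq C(1+h|\bm|)^q$, with $C,q$ independent of $h$ and
$\bm$.
\end{enumerate}
We add two comments.
\begin{itemize}\itemsep 0pt
\item Both properties follow from the assumption made in \cite{GW13},
namely $G^V_{\bm}=\int dt\,d\omega\;\mathcal{G}(t,\omega)
E^{t,\omega}_{\bm}$ with $t_\beta>0$, $\omega_{\beta,i}\in\mathbb{R}$
and
\begin{align}
E^{t,\omega}_{\bm}=\prod_{\beta=1}^B\exp\Big(
-ht_\beta\sum_{i\leq j_\beta}|\um_{\beta,i}|
+\ii h\sum_{i<j_\beta}\omega_{\beta,i}
\big(|\um_{\beta,i}|-|\um_{\beta,i+1}|\big)\Big)\;.
\label{LF}
\end{align}
Indeed, existence of the integral at $\bm=0$ means that $\mathcal{G}$
is integrable (or a finite measure). Then $G^V_{\bm}$ is a bounded
continuous function of the $h|\um_{\beta,i}|$.

\item Already for the free theory, $\Gd(a)=1/(1+2a)$, the integral
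(\ref{main}) is not absolutely convergent. In general we therefore
read (\ref{main}) and (\ref{def}) as tempered distributions, pairing
each term with a Schwartz function $\varphi$ on $\mathbb{R}^{4N}$. To
obtain pointwise limits as well, we also allow $\varphi$ to be a Dirac
measure, provided that for some $\varepsilon>0$
\begin{align}
|G^V_{\bm}|\leq Ce^{-\varepsilon h|\bm|}\;.
\tag{G2$'$}
\end{align}
This holds for (\ref{LF}). It also holds under (G2) in the presence of
the matrix cut-off $h|\um_{\beta,i}|\leq(1+\mathcal{Y})\Lambda^2$ of
\cite{GW12}. For either kind of $\varphi$ we write
$F[\varphi]=\int dx\,\varphi(x)F(x)$.
\end{itemize}

Inserting (\ref{F}) into (\ref{def}), the Leibniz rule gives
\begin{align}
S_c(x)&=\lim_{h\to0}\frac{1}{64\pi^2}\sum_{j_1+\dots+j_B=N}\;
\sum_{\sigma\in\mathcal{S}_N}
\frac{T^{\bj}_h(x_\sigma)}{s_{\bj}\,j_1\cdots j_B}\;,
\nonumber\\*
T^{\bj}_h(x)&:=h^{2B}\sum_{\bm}G^V_{\bm}\prod_{\beta,i}
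f_{\um_{\beta,i}\um_{\beta,i+1}}(x_{\beta,i})\;.
\label{T}
\end{align}
We fix $\bj$ and compute the limit of $T^{\bj}_h[\varphi]$.

\medskip\noindent\emph{Signs.}
Put $d_{mn}:=\frac12(-1)^mf_{mn}$. For $\bm,\bn\in\mathbb{N}^{2N}$,
let $d_{\bm,\bn}$ be the corresponding product over the $2N$ complex
coordinates of $\mathbb{R}^{4N}=\mathbb{C}^{2N}$. By (\ref{fmn}),
\[
f_{mn}(y)=2(-1)^md_{mn}(y)=2(-1)^nd_{mn}(-y)\;.
\]
In (\ref{T}) we use the first form for odd $i$ and the second for even
$i$. The signs along a boundary component then come from its indices
number $1,3,3,5,5,\dots$. For even $j_\beta$ this list ends with
$j_\beta+1\equiv1$, and all signs cancel. For odd $j_\beta$ the first
one survives. Hence
\begin{align}
\prod_{\beta,i}f_{\um_{\beta,i}\um_{\beta,i+1}}(x_{\beta,i})
=4^N\,d_{\bm,\bm+\bk}(\tilde{x})
\prod_\beta(-1)^{j_\beta|\um_{\beta,1}|}\;,
\label{signs}
\end{align}
where $\tilde{x}_{\beta,i}:=(-1)^{i-1}x_{\beta,i}$ and $\bk$ collects
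the differences $\uk_{\beta,i}:=\um_{\beta,i+1}-\um_{\beta,i}$.

\medskip\noindent\emph{The Riemann sum.}
The indices $\bm$ are determined by the $\um_{\beta,1}$ together with
\[
\bk\in\mathcal{K}:=\Big\{\bk\in\mathbb{Z}^{2N}:\;
\sum_i\uk_{\beta,i}=0\text{ for every }\beta\Big\}\;.
\]
Write componentwise
$\um_{\beta,1}=2\lfloor u_\beta/(2h)\rfloor+e_\beta$, with
$u_\beta\in\mathbb{R}_+^2$ and parity $e_\beta\in\{0,1\}^2$. Each
value of $\um_{\beta,1}$ arises from one $e_\beta$ and a square of
area $4h^2$ in $u_\beta$. With
$\tilde\varphi(x):=\varphi(\tilde{x})$ this gives
\begin{align}
T^{\bj}_h[\varphi]=4^N\sum_{e_1,\dots,e_B}
\Big(\prod_\beta\frac{(-1)^{j_\beta|e_\beta|}}{4}\Big)
\int_{\mathbb{R}_+^{2B}}du\sum_{\bk\in\mathcal{K}}
G^V_{\bm}\;d_{\bm,\bm+\bk}[\tilde\varphi]\;,
\label{Riemann}
\end{align}
where a term counts as zero if $\bm$ has a negative entry.

Since $|u|\leq h|\bm|+4B$, the integrand is bounded by
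$(1+|u|)^{-2B-1}c_{\bk}$, with a summable sequence $c$ independent of
$h$. For a Schwartz function this follows from (G2) and
Lemma~\ref{Lem}(b) in the Appendix. For a Dirac measure it follows
from (G2$'$) and Lemma~\ref{Lem}(c), applied with $\varepsilon/3$,
because $|\bm+\bk|=|\bm|$. So all sums converge absolutely, and we may
let $h\to0$ at fixed $u$ and $\bk$.

In this limit $h\um_{\beta,i}\to u_\beta$ for \emph{every} $i$. For
almost all $u$, condition (G1) then gives
$G^V_{\bm}\to\Gd\big(\frac{|u_1|}{1+\mathcal{Y}},\dots,
\frac{|u_B|}{1+\mathcal{Y}}\big)$. Define, again componentwise,
\begin{align}
p(u,\psi):=\ii\sqrt{2u}\,e^{\ii\psi}\;,\qquad
\psi\in\mathbb{T}:=\mathbb{R}/2\pi\mathbb{Z}\;.
\label{polar}
\end{align}
By Lemma~\ref{Lem}(a) and the bound $|d_{\bm,\bn}|\leq1$, the factor
$d_{\bm,\bm+\bk}[\tilde\varphi]$ tends to the coefficient
$\Phi_{\bk}(u)$ in the Fourier series
\begin{align}
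\int dx\,\varphi(x)\exp\Big(\ii\sum_{\beta,i}
\langle p(u_\beta,\psi_{\beta,i}),\tilde{x}_{\beta,i}\rangle\Big)
=\sum_{\bk\in\mathbb{Z}^{2N}}\Phi_{\bk}(u)\,
e^{-\ii\langle\bk,\psi\rangle}\;.
\label{Fourier}
\end{align}
Neither limit depends on the parities. The sum over the $e_\beta$ in
(\ref{Riemann}) therefore contributes $1$ if all $j_\beta$ are even,
and $0$ otherwise.

\medskip\noindent\emph{The Fourier series.}
The left side of (\ref{Fourier}) is smooth on $\mathbb{T}^{2N}$, so
the series converges absolutely. Setting $\psi_{\beta,i}=\psi_\beta$
for all $i$ and averaging over $\psi_\beta\in\mathbb{T}^2$ selects
exactly the terms with $\bk\in\mathcal{K}$:
\[
\sum_{\bk\in\mathcal{K}}\Phi_{\bk}(u)
=\int\prod_\beta\frac{d^2\psi_\beta}{4\pi^2}\int dx\,\varphi(x)\,
e^{\ii\sum_\beta\langle p(u_\beta,\psi_\beta),\xi_\beta(x)\rangle}\;.
\]
Now $p_\beta=p(u_\beta,\psi_\beta)$ is just a choice of polar
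coordinates in the two planes of $\mathbb{R}^4$, with
$d^2u_\beta\,d^2\psi_\beta=d^4p_\beta$ and
$|u_\beta|=\frac12\|p_\beta\|^2$. If all $j_\beta$ are even, we obtain
\begin{align}
\lim_{h\to0}T^{\bj}_h[\varphi]
&=4^N\int\prod_\beta\frac{d^4p_\beta}{4\pi^2}\;
\Gd\Big(\frac{\|p_1\|^2}{2(1+\mathcal{Y})},\dots,
\frac{\|p_B\|^2}{2(1+\mathcal{Y})}\Big)
\nonumber\\*
&\qquad\times\int dx\,\varphi(x)\,
e^{\ii\sum_\beta\langle p_\beta,\xi_\beta(x)\rangle}\;.
\label{sector}
\end{align}
An alternating sum $\xi_\beta$ of even length is unchanged by
translations, and an $O(4)$-transformation of the points can be
absorbed in the $p_\beta$. Together with (\ref{T}) this establishes:

\begin{Proposition}\label{Prop}
Assume {\rm(G1)} and {\rm(G2)}. For every $N$, the limit (\ref{def})
exists as a tempered distribution and is given by (\ref{main}). Under
{\rm(G2$'$)} the limit and the formula also hold at every point. The
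Schwinger functions are symmetric, invariant under
$\mathbb{R}^4\rtimes O(4)$, and depend on the matrix correlation
functions only through their values at equal indices within each
boundary component. \hfill$\square$
\end{Proposition}

\noindent\emph{Remark.} The pointwise limit computed in \cite{GW13} is
the special case $G^V=E^{t,\omega}$. It is then integrated against
$\mathcal{G}$, the exchange of limit and integral being taken for
granted. So whenever that exchange is valid, our argument also gives
(\ref{main}) pointwise.

A sufficient condition is
$\int|\mathcal{G}|\prod_\beta(1+t_\beta^{-1})^2<\infty$, with index
sums understood as limits of their truncations to
$|\um|\leq\mathcal{N}$. Indeed, for $G^V=E^{t,\omega}$ each boundary
component in (\ref{T}) is the trace of a product of diagonal matrices
with entries of modulus $e^{-ht_\beta|\um|}$ and of matrices
$(f_{\um\un}(x_{\beta,i}))$, which have norm $4$ by the proof of
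Lemma~\ref{Lem}(b). Its contribution is thus at most
$4^{j_\beta}h^2\sum_{\um}e^{-ht_\beta|\um|}
\leq4^{j_\beta}(1+t_\beta^{-1})^2$, uniformly in $\mathcal{N}$ and
$h$, and dominated convergence applies.

\section{Interpretation}

The proof shows where each feature of (\ref{main}) comes from. The
indices of a boundary component are of order $1/h$ but differ by
amounts of order $1$, so only the diagonal of $G$ is seen. Their common
rescaled value fixes two radii of a momentum in
$\mathbb{R}^2\times\mathbb{R}^2$, and their differences are dual to
the two angles. The matrix model sees only $|\um|=m_1+m_2$, which
turns into $\frac12\|p\|^2$. This enlarges $SO(2)\times SO(2)$ to
$O(4)$. On a component of odd length the Riemann sum alternates and
cancels.

For $N=2$, with $\mu$ restored, Proposition~\ref{Prop} says
\[
S_c(\mu x,\mu y)=\int_{\mathbb{R}^4}\frac{d^4p}{(2\pi\mu)^4}\,
e^{\ii\langle p,x-y\rangle}\,G(a,a)\;,\qquad
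a=\frac{\|p\|^2}{2\mu^2(1+\mathcal{Y})}\;.
\]
The Fourier transform is injective. Hence this distribution has the
K\"all\'en-Lehmann form, a positive superposition of free propagators
$(\|p\|^2+M^2)^{-1}$, exactly when
$G(a,a)=\int d\rho(s)\,(2(1+\mathcal{Y})a+s)^{-1}$ for a positive
measure $\rho$. This is how the Stieltjes criterion is obtained in
\cite[Prop.~3]{GW13}. The discussion of clustering in
\cite[\S4]{GW13} likewise starts from (\ref{main}).

As in \cite{GW13}, the matrix correlation functions are an input. We
have weakened what is assumed about them to (G1) and (G2). Verifying
these conditions for the interacting model is a question about the
matrix model itself, which we do not address.

\begin{appendix}
\section{The matrix basis at large indices}

\begin{Lemma}\label{Lem}
Let $\bm,\bn\in\mathbb{N}^\nu$, $\bk=\bn-\bm$, $x\in\mathbb{C}^\nu$,
$0<h\leq1$ and $d_{\bm,\bn}(x)=\prod_{l=1}^\nu d_{m_ln_l}(x_l)$.
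\begin{enumerate}
\item[\rm(a)] If $h\to0$ and $h\bm\to u$ with $\bk$ fixed, then, with
$p$ as in (\ref{polar}),
\[
d_{\bm,\bn}(x)\longrightarrow\int_{\mathbb{T}^\nu}
\frac{d\psi}{(2\pi)^\nu}\,e^{\ii\langle\bk,\psi\rangle}\,
e^{\ii\langle p(u,\psi),x\rangle}\;.
\]
\item[\rm(b)] One has $|d_{\bm,\bn}(x)|\leq1$. For every Schwartz
function $\varphi$ and every $L\in\mathbb{N}$,
\[
|d_{\bm,\bn}[\varphi]|\leq
C_{\varphi,L}\,(1+h|\bm|)^{-L}(1+\|\bk\|^2)^{-L}\;.
\]
\item[\rm(c)] For every $\varepsilon>0$ one has
$|d_{\bm,\bn}(x)|\leq e^{\varepsilon h(|\bm|+|\bn|)}c_{\bk}$, where
$c\in\ell^1(\mathbb{Z}^\nu)$ depends only on $\varepsilon$ and $x$.
\end{enumerate}
\end{Lemma}
\emph{Proof.} Let $[m]_s:=m(m-1)\cdots(m-s+1)$. Inserting the
definition $L^{n-m}_m(t)=\sum_s\binom{n}{m-s}\frac{(-t)^s}{s!}$ into
(\ref{fmn}) gives
\begin{align}
d_{mn}(y)=e^{-|\alpha|^2/2}\sum_{\substack{r,s\geq0\\ r-s=n-m}}
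\frac{\alpha^r(-\bar\alpha)^s}{r!\,s!}\sqrt{[n]_r[m]_s}\;,\qquad
\alpha=\sqrt{\frac h2}\,y\;.
\label{series}
\end{align}
Statements (a) and (c) factorise, so for them we take $\nu=1$.

(c) Since
$h^s[m]_s\leq(hm)^s\leq s!\,(2\varepsilon)^{-s}e^{2\varepsilon hm}$,
the $(r,s)$-term of (\ref{series}) is bounded by
$e^{\varepsilon h(m+n)}\big(\frac{|y|}{2\sqrt\varepsilon}\big)^{r+s}
/\sqrt{r!\,s!}$. This is summable over all $r,s\geq0$.

(a) The same bound lets us take the limit term by term. As
$h^s[m]_s\to u^s$ and $h^r[n]_r\to u^r$, the limit is
$\sum_{r-s=k}(\frac u2)^{(r+s)/2}\,\frac{y^r(-\bar y)^s}{r!\,s!}$.
This is the coefficient of $e^{-\ii k\psi}$ in
\[
\exp\Big(\sqrt{\tfrac u2}\,\big(ye^{-\ii\psi}-\bar ye^{\ii\psi}\big)\Big)
=e^{\ii\langle p(u,\psi),y\rangle}\;.
\]

(b) The functions $b_m(z)=z^m/\sqrt{m!}$ are orthonormal for the
measure $\pi^{-1}e^{-|z|^2}d^2z$. Shifting $z$ shows that the
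displacement $v(z)\mapsto e^{\alpha z-|\alpha|^2/2}v(z-\bar\alpha)$ is
an isometry. By the binomial theorem and (\ref{series}) it sends $b_m$
to $\sum_nd_{mn}(y)b_n$. So the matrix $(d_{mn}(y))$ has norm $1$, and
$|d_{mn}(y)|\leq1$.

Next, with $y=|y|e^{\ii\eta}$, we have the eigenvalue equations of the
planar oscillator,
\[
-\ii\partial_\eta\,d_{mn}=(n-m)\,d_{mn}\;,\qquad
\big(-\Delta+\tfrac{h^2}{4}|y|^2\big)d_{mn}=h(m+n+1)\,d_{mn}\;.
\]
The first is visible in (\ref{fmn}). For the second put $k=n-m$,
$t=\frac h2|y|^2$ and $w(t)=e^{-t/2}L^k_m(t)$. Then
$\Delta(y^kw)=2hy^k(tw''+(k{+}1)w')$, and Laguerre's differential
equation reads $tw''+(k{+}1)w'=(\frac t4-\frac{m+n+1}{2})w$.

Thus $d_{\bm,\bn}$ is an eigenfunction of
$P=(1-\Delta+\frac{h^2}{4}\|x\|^2)(1-\sum_l\partial_{\eta_l}^2)$, with
eigenvalue $\lambda\geq(1+h|\bm|)(1+\|\bk\|^2)$. The two factors of
$P$ are symmetric and commute, so integration by parts gives
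\[
|d_{\bm,\bn}[\varphi]|=\lambda^{-L}|d_{\bm,\bn}[P^L\varphi]|
\leq\lambda^{-L}\|P^L\varphi\|_{L^1}\;.
\]
The last norm is bounded for $h\leq1$, because the coefficients of $P$
are polynomials in $h$ and the Cartesian coordinates.
\hfill$\square$
\end{appendix}

\end{document}
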